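\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ms}{m_{\rm s}}
\newcommand{\mm}{m_{\rm m}}
\newcommand{\ml}{m_{\rm l}}
\newcommand{\well}{\widetilde{\ell}}
\newcommand{\Mbar}{\overline{\mathcal M_1}}

\begin{document}

\title[Bounded hypergeometric functions of type $BC$]{Bounded hypergeometric functions of type $BC$\\ without asymptotic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Narayanan and Pasquale that a Heckman-Opdam hypergeometric function of type $BC$ with standard multiplicity is bounded exactly when its spectral parameter lies in the Helgason-Johnson tube. The proof rests on a maximum principle along rays, the affine intertwining relations and Blaschke's uniqueness theorem. It needs neither Harish-Chandra's series nor the $c$-function. It also applies on the boundary of the set of standard multiplicities, and so settles an endpoint case left open for a two-parameter family related to small $K$-types.
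\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The bounded spherical functions on a Riemannian symmetric space $G/K$ of the non-compact type were determined by Helgason and Johnson \cite{HeJo}. Their spectral parameters fill the tube over $C(\rho)$, the convex hull of the Weyl group orbit of $\rho$. In the theory of Heckman and Opdam, the spherical functions become special cases of hypergeometric functions $F_\lambda(m)$, which depend on a root system and on a multiplicity function $m$. Narayanan, Pasquale and Pusti \cite{NPP} showed that the same tube describes the bounded $F_\lambda(m)$ for all positive $m$.

Spherical functions on vector bundles over $G/K$ lead to multiplicities with negative values; see \cite[Chapter 5]{HS94} and \cite{OS}. For a root system of type $BC$, write $m=(\ms,\mm,\ml)$ for the values on the short, middle and long roots. Heckman's \emph{standard multiplicities} form the set
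$$
\mathcal M_1=\{m:\ \ms>0,\ \mm>0,\ \ms+2\ml>0\}.
$$
The main theorem of Narayanan and Pasquale \cite[Theorem 2.11]{NP} states that, for $m\in\mathcal M_1$,
\begin{equation}\label{eq:main}
F_\lambda(m)\ \text{is bounded}\quad\Longleftrightarrow\quad \lambda\in C(\rho(m))+i\fa^*.
\end{equation}
In \cite[Theorem 3.7]{NP} they extend it to a two-parameter family $F_{\ell,\well,\lambda}(m)$.

The difficult implication is that $F_\lambda$ is unbounded outside the tube, because for complex $\lambda$ there is no positivity to prevent cancellation. The proof in \cite{NPP,NP} expands $F_\lambda$ at an arbitrary, possibly singular, parameter. One locates the poles of the Harish-Chandra series and of the $c$-function, removes them with a polynomial and a differential operator in $\lambda$, and estimates the differentiated series. One then checks with the Gindikin-Karpelevich formula that a leading coefficient is nonzero, and rules out cancellation among the oscillating leading terms. We know of no other proof of this implication for general multiplicities.

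In this paper we replace that analysis by three observations on Opdam's non-symmetric function $G_\lambda$. Here $\Re\lambda$ is dominant and $x$ lies in the positive chamber.
\begin{enumerate}
\item The functions $\mu\mapsto e^{-t(\mu-\rho)(x)}G_{-\mu}(-tx)$ are holomorphic and bounded by $1$ on a product of half-planes. At real points they stay away from $0$ as $t\to\infty$.
\item If $G_{-\lambda}$ is $o(e^{t(\Re\lambda-\rho)(x)})$ on the orbit of $tx$, then the same holds with $\lambda+\nu$ in place of $\lambda$, for every dominant lattice point $\nu$.
\item A nonzero bounded holomorphic function on a product of half-planes cannot vanish at all these points $\lambda+\nu$.
\end{enumerate}
Together they give a lower bound for $G_{-\lambda}$, and hence for $F_\lambda$ (Theorem \ref{thm:lower}). Regular and singular parameters are treated alike. The equivalence \eqref{eq:main} follows in Theorem \ref{thm:main}, for all $m$ in the closure of $\mathcal M_1$. In section \ref{section:applications} we deduce \cite[Theorem 3.7]{NP}, including the endpoints left open in higher rank in \cite[Remark 3.8]{NP}. We do not reprove the asymptotic expansions or the two-sided estimates of \cite{NP}, which our argument does not use.

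The individual tools are known. The estimates in Proposition \ref{prop:basic}(a) go back to Opdam \cite{Op}, Schapira \cite{Sch} and R\"osler, Koornwinder and Voit \cite{RKV}; see also \cite{BR}. They were extended to standard multiplicities in \cite{NP} by grouping short and long roots. Our proof of them is a version of Schapira's, written along rays as is done for the Dunkl kernel in \cite{RdJ,JJLW}. Boundedness inside the tube is obtained from the maximum modulus principle, as in \cite{NPP}. The intertwining relations come from the work of Knop, Sahi and Cherednik \cite{KS,Ch,Sa}. Brennecken \cite{Br} applied them to $G_\lambda$, for nonnegative multiplicities, to prove its boundedness inside the tube; for the converse he relies on \cite{NPP}. Montel's and Carlson's theorems are combined in \cite{RKV,Br,MS} to extend limit formulas from a lattice to all spectral parameters. What appears to be new is the use of these tools to obtain a lower bound.

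\section{Notation and preliminaries}

\subsection{Root systems}
We identify $\fa$ and $\fa^*$ with $\R^r$, with standard basis $e_1,\dots,e_r$, and write $\lambda(x)=\sum_j\lambda_jx_j$. The set $\Sigma^+$ of positive roots consists of
$$
\tfrac12e_j,\qquad \tfrac12(e_j\pm e_i)\quad(i<j),\qquad e_j,
$$
with multiplicities $\ms$, $\mm$, $\ml$ respectively. The reflection in a vector $\alpha$ is denoted by $r_\alpha$. The Weyl group $W$ is the group of signed permutations, so $-1\in W$. The positive chamber is $\fa^+=\{0<x_1<\dots<x_r\}$, and the elements of its closure are called dominant. They are the nonnegative combinations of
$$
\omega_j=e_j+\dots+e_r\qquad(1\le j\le r).
$$
If $\nu$ and $x$ are dominant, then $\max_{w\in W}\nu(wx)=\nu(x)$. The convex hull of $W\nu$ is denoted by $C(\nu)$.

We describe a real multiplicity function by the parameters
$$
a=\frac{\ms}2+\ml,\qquad b=\frac{\ms}2,\qquad k=\frac{\mm}2.
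$$
Thus $\mathcal M_1=\{a,b,k>0\}$, its closure is $\Mbar=\{a,b,k\ge0\}$, and
\begin{equation}\label{eq:rho}
\rho=\rho(m)=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha=\sum_{j=1}^r\Big(\frac a2+(j-1)k\Big)e_j .
\end{equation}

\subsection{Cherednik operators and their eigenfunctions}\label{subsection:hyp}
The Cherednik operators
\begin{equation}\label{eq:T}
T_\xi=\partial_\xi-\rho(\xi)+\sum_{\alpha\in\Sigma^+}\frac{m_\alpha\,\alpha(\xi)}{1-e^{-2\alpha}}\,(1-r_\alpha)\qquad(\xi\in\fa)
\end{equation}
commute and preserve the real analytic functions on $\fa$. Hence $T_p$ is defined for each $p$ in the algebra $S$ of polynomials on $\fa_\C^*$. On $W$-invariant functions, $T_p$ acts as a differential operator $D_p$ with coefficients in the algebra $\mathcal R$ generated by $1$ and the $(1-e^{-2\alpha})^{-1}$. For $p(\lambda)=\sum_j\lambda_j^2$ one has $D_p=L(m)+|\rho|^2$, where
\begin{equation}\label{eq:L}
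L(m)=\Delta+\sum_{\alpha\in\Sigma^+}m_\alpha\coth\alpha\;\partial_\alpha .
\end{equation}

We take for granted the existence theorem that defines the hypergeometric functions; see \cite[Theorem 3.15]{Op} and \cite[Theorem 4.4.2, Remark 4.4.3]{HS94}. Its hypotheses hold whenever $k\ge0$ and $a+b=\ms+\ml\ge0$. It says that for every $\lambda\in\fa_\C^*$ there are a unique analytic function $G_\lambda$ and a unique $W$-invariant analytic function $F_\lambda$ on $\fa$ such that
$$
T_\xi G_\lambda=\lambda(\xi)G_\lambda\quad(\xi\in\fa),\qquad D_pF_\lambda=p(\lambda)F_\lambda\quad(p\in S^W),
$$
and $G_\lambda(0)=F_\lambda(0)=1$. Both are entire in $\lambda$, and
$$
F_\lambda(x)=\frac1{|W|}\sum_{w\in W}G_\lambda(wx).
$$
Uniqueness has the following consequences. Every analytic solution of $T_\xi g=\lambda(\xi)g$ equals $g(0)G_\lambda$. The function $G_\lambda$ is real for real $\lambda$. Finally, $F_{w\lambda}=F_\lambda$ for $w\in W$, and $G_{-\rho}=F_\rho=1$.

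\section{Standard multiplicities and boundedness}

Throughout this section $m\in\Mbar$, that is, $a,b,k\ge0$.

\subsection{Estimates along rays}
Let $x\in\fa^+$, $y\in Wx$ and $t>0$. The equation $T_yG_\lambda=\lambda(y)G_\lambda$ at the point $ty$ reads
\begin{equation}\label{eq:ray}
\frac d{dt}G_\lambda(ty)=(\lambda+\rho)(y)\,G_\lambda(ty)+\sum_\sigma q_\sigma(t,y)\big[G_\lambda(t\sigma y)-G_\lambda(ty)\big].
\end{equation}
Here $\sigma$ runs over the reflections in $W$, and
$$
q_{r_{e_j}}(t,y)=y_j\,\frac{a+be^{-ty_j}}{1-e^{-2ty_j}},\qquad
q_{r_\gamma}(t,y)=\frac{k\,\gamma(y)}{1-e^{-t\gamma(y)}}\quad(\gamma=e_j\pm e_i,\ i<j).
$$
All the $q_\sigma$ are nonnegative. For $y=-x$ they decay exponentially as $t\to\infty$.

\begin{Prop}\label{prop:basic}
Let $\mu\in\fa^*$.
\begin{enumerate}
\item[(a)] $G_\mu$ is strictly positive, and for all $\nu\in\fa_\C^*$ and $x\in\fa$,
$$
|G_{\mu+\nu}(x)|\le G_\mu(x)\,e^{\max_w\Re\nu(wx)}.
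$$
The same statements hold for $F$.
\item[(b)] For $x\in\fa^+$ there is $c>0$ such that $G_{-\mu}(-tx)\ge c\,e^{t(\mu-\rho)(x)}$ for all $t\ge1$.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix $x\in\fa^+$. The numbers $G_\mu(ty)$, $y\in Wx$, equal $1$ at $t=0$. As long as they are all positive, \eqref{eq:ray} gives
\begin{equation}\label{eq:log}
\frac d{dt}\log G_\mu(ty)\ge(\mu+\rho)(y)-\sum_\sigma q_\sigma(t,y).
\end{equation}
The right-hand side is continuous for $t>0$, so none of them ever reaches $0$. To obtain (b), take $y=-x$, replace $\mu$ by $-\mu$ and integrate \eqref{eq:log} over $[1,t]$.

Next let $A>\max_w\Re\nu(wx)$ and put $h(t,y)=e^{-At}G_{\mu+\nu}(ty)/G_\mu(ty)$. By \eqref{eq:ray},
$$
\partial_th(t,y)=(\nu(y)-A)\,h(t,y)+\sum_\sigma q_\sigma(t,y)\frac{G_\mu(t\sigma y)}{G_\mu(ty)}\big[h(t,\sigma y)-h(t,y)\big].
$$
Suppose that the maximum of $|h|$ on $[0,1]\times Wx$, which is at least $1$, is attained at a point with $t>0$. At that point
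$$
0\le\Re\big(\overline h\,\partial_th\big)\le(\Re\nu(y)-A)\,|h|^2<0,
$$
which is absurd. Hence $|h|\le1$. This proves the inequality in (a) at regular points, and by continuity everywhere. The choice $\nu=-\rho-\mu$ then shows that $G_\mu>0$ at singular points too. Averaging over $W$ gives the statements for $F$.
\end{proof}

\subsection{Shifting the spectral parameter}
For $0\le i\le r$ we define an affine reflection $s_i\mu=\mu-d_i(\mu)\gamma_i$ of $\fa_\C^*$ and a number $\kappa_i\ge0$ by the following table.
$$
\begin{array}{c|c|c|c|c}
i&s_i&d_i(\mu)&\gamma_i&\kappa_i\\ \hline
0&\mu_1\mapsto-\mu_1&2\mu_1&e_1&a\\
0<i<r&\mu_i\leftrightarrow\mu_{i+1}&\mu_{i+1}-\mu_i&e_{i+1}-e_i&k\\
r&\mu_r\mapsto1-\mu_r&1-2\mu_r&-e_r&b
\end{array}
$$
The reflections $s_0,\dots,s_{r-1}$ generate $W$ and act on functions as usual. We let $s_r$ act by
$$
(s_rf)(x)=e^{x_r}f(x_1,\dots,x_{r-1},-x_r).
$$
A direct computation, written out in Appendix \ref{appendix}, gives
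\begin{equation}\label{eq:comm}
T_\xi(s_iG_\mu)=(s_i\mu)(\xi)\,s_iG_\mu-\kappa_i\gamma_i(\xi)\,G_\mu\qquad(0\le i\le r).
\end{equation}

\begin{Lemma}\label{lemma:step}
If $\Re d_i(\mu)\ge0$, then $G_{s_i\mu}$ is a linear combination of $G_\mu$ and $s_iG_\mu$.
\end{Lemma}

\begin{proof}
Note that $(s_iG_\mu)(0)=1$. If $\kappa_i=0$, then $G_{s_i\mu}=s_iG_\mu$ by \eqref{eq:comm}. In general, \eqref{eq:comm} shows that $d_i(\mu)s_iG_\mu+\kappa_iG_\mu$ is a joint eigenfunction with eigenvalue $s_i\mu$. Therefore
$$
d_i(\mu)\,s_iG_\mu+\kappa_iG_\mu=(d_i(\mu)+\kappa_i)\,G_{s_i\mu},
$$
and the factor on the right is nonzero if $\kappa_i>0$.
\end{proof}

For $1\le j\le r$, let $W_j$ be the group generated by $s_j,\dots,s_r$. It is the group of signed permutations $w$ of the last $r-j+1$ coordinates, acting on parameters and on functions by
$$
\mu\mapsto\tfrac12\omega_j+w\big(\mu-\tfrac12\omega_j\big),\qquad f\mapsto e^{\omega_j/2}\,w\big(e^{-\omega_j/2}f\big).
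$$
Set
$$
\|f\|_x=\max_{w\in W}|f(wx)|\qquad(x\ \text{dominant}).
$$
Elements of $W$ preserve this seminorm. Elements of $W_j$ increase it by a factor of at most $e^{\omega_j(x)}$, because $\|e^{\pm\omega_j/2}\|_x=e^{\omega_j(x)/2}$.

\begin{Prop}\label{prop:shift}
Let $\Re\lambda$ be dominant. There is a constant $C$ such that, for all dominant $x$,
\begin{enumerate}
\item[(a)] $\|G_{-\lambda}\|_x\le C\,\|G_\mu\|_x$ for every $\mu\in W\lambda$;
\item[(b)] $\|G_{-\lambda-\omega_j}\|_x\le C\,e^{\omega_j(x)}\|G_{-\lambda}\|_x$ for $1\le j\le r$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $U$ be one of the finite reflection groups $W$, $W_j$, and let $s_i$, $i\in J$, be its generators. The $d_i$, $i\in J$, are simple roots for $U$, once the origin is placed at a fixed point of $U$. We claim that
\begin{equation}\label{eq:descent}
\Re d_i(\mu)\le0\ \text{ for all } i\in J\quad\Longrightarrow\quad G_\mu\in\C[U]\,G_{w\mu}\ \text{ for all } w\in U.
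\end{equation}
Indeed, if $w\ne1$, choose $i\in J$ such that $s_iw$ is shorter than $w$. Then $d_i\circ w$ is a negative root, so $\Re d_i(w\mu)\ge0$. Lemma \ref{lemma:step} gives $G_{s_iw\mu}\in\C[U]\,G_{w\mu}$, and the claim follows by induction on the length.

Part (a) follows from \eqref{eq:descent} for $U=W$ and the parameter $-\lambda$. For (b), consider
$$
\mu=(-\lambda_1,\dots,-\lambda_{j-1},\ \lambda_r+1,\ \lambda_{r-1}+1,\dots,\lambda_j+1).
$$
It belongs to the $W_j$-orbit of $-\lambda$ and satisfies $\Re d_i(\mu)\le0$ for $j\le i\le r$. So \eqref{eq:descent} gives $\|G_\mu\|_x\le Ce^{\omega_j(x)}\|G_{-\lambda}\|_x$. Since $\mu$ also belongs to $W(\lambda+\omega_j)$, part (a) for $\lambda+\omega_j$ completes the proof.
\end{proof}

\subsection{Lower bounds}

\begin{Thm}\label{thm:lower}
Let $\Re\lambda$ be dominant and let $x\in\fa^+$. There is $c>0$ such that, for all large $t$,
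\begin{align}
\|G_{-\lambda}\|_{tx}&\ge c\,e^{t(\Re\lambda-\rho)(x)},\label{eq:lowerG}\\
\max_{|y|\le1}|F_\lambda(tx+y)|&\ge c\,e^{t(\Re\lambda-\rho)(x)}.\label{eq:lowerF}
\end{align}
\end{Thm}

\begin{proof}
If \eqref{eq:lowerG} fails, then $e^{-t_n(\Re\lambda-\rho)(x)}\|G_{-\lambda}\|_{t_nx}\to0$ for some sequence $t_n\to\infty$. Consider the entire functions
$$
f_n(\mu)=e^{-t_n(\mu-\rho)(x)}\,G_{-\mu}(-t_nx).
$$
Repeated use of Proposition \ref{prop:shift}(b) shows that
\begin{equation}\label{eq:zeros}
f_n\Big(\lambda+\sum_jl_j\omega_j\Big)\longrightarrow0\qquad\text{for all integers } l_1,\dots,l_r\ge0.
\end{equation}
Since $G_{-\rho}=1$, Proposition \ref{prop:basic}(a) gives $|f_n|\le1$ on
$$
\Omega=\Big\{\rho+\sum_jz_j\omega_j:\ \Re z_1>0,\dots,\Re z_r>0\Big\}.
$$
By Montel's theorem, a subsequence converges on $\Omega$ to a bounded holomorphic function $f$. By \eqref{eq:zeros}, $f$ vanishes whenever each coordinate $z_j$ lies in a certain progression $\zeta_j,\zeta_j+1,\zeta_j+2,\dots$ with $\Re\zeta_j>0$.

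The zeros of a nonzero bounded holomorphic function on the right half-plane satisfy Blaschke's condition $\sum\Re z/(1+|z|^2)<\infty$, and such a progression does not. Applying this in one variable after another, we get $f=0$. But $f>0$ at the real points of $\Omega$, by Proposition \ref{prop:basic}(b). This contradiction proves \eqref{eq:lowerG}.

We pass to $F_\lambda$. The space $\{T_pF_\lambda:p\in S\}$ is nonzero, and it is finite dimensional because $S$ is a finitely generated $S^W$-module. It therefore contains a joint eigenfunction of the $T_\xi$, which after normalization is some $G_\mu$. Every $p\in S^W$ acts on this space by the scalar $p(\lambda)$, so $\mu\in W\lambda$. Thus $G_\mu=D_pF_\lambda$ for some $p\in S$.

The coefficients of $D_p$ are bounded on $\{twx:t\ge1,\ w\in W\}$, and $F_\lambda$ is $W$-invariant. Hence $\|G_\mu\|_{tx}$ is bounded by a constant times the sum of the moduli of finitely many derivatives of $F_\lambda$ at $tx$. Now $F_\lambda$ is an eigenfunction of the elliptic operator \eqref{eq:L}. On the unit ball about $tx$, the coefficients of this operator and all their derivatives remain bounded as $t\to\infty$. The interior elliptic estimates therefore give, for large $t$,
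$$
\|G_\mu\|_{tx}\le C\max_{|y|\le1}|F_\lambda(tx+y)|,
$$
with $C$ independent of $t$. So \eqref{eq:lowerF} follows from \eqref{eq:lowerG} and Proposition \ref{prop:shift}(a).
\end{proof}

\subsection{The bounded hypergeometric functions}
We state the theorem with an exponential weight, which will be needed in section \ref{section:applications}. The equivalence \eqref{eq:main} is the case $\eta=0$.

\begin{Thm}\label{thm:main}
Let $m\in\Mbar$ and let $\eta\in\fa^*$ be dominant. Then $e^{-\eta}F_\lambda(m)$ is bounded on $\overline{\fa^+}$ if and only if $\lambda\in C(\rho+\eta)+i\fa^*$, and in that case its modulus is at most $1$ there. In particular, $F_\lambda(m)$ is bounded on $\fa$ if and only if $\lambda\in C(\rho)+i\fa^*$.
\end{Thm}

\begin{proof}
Let $x$ be dominant. By Proposition \ref{prop:basic}(a), $|F_\lambda(x)|\le F_{\Re\lambda}(x)$. Apply the three lines theorem to $z\mapsto F_{(1-z)\mu_0+z\mu_1}(x)$ with $\mu_0,\mu_1$ real. It shows that the $W$-invariant function $\mu\mapsto\log F_\mu(x)$ is convex on $\fa^*$. Hence, for $\Re\lambda\in C(\rho+\eta)$,
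$$
|F_\lambda(x)|\le F_{\rho+\eta}(x)\le F_\rho(x)\,e^{\eta(x)}=e^{\eta(x)}.
$$

Conversely, let $\Re\lambda\notin C(\rho+\eta)$. We may assume that $\Re\lambda$ is dominant. By separation there is a regular $x$ with $\Re\lambda(x)>\max_w(\rho+\eta)(wx)$. Moving $x$ into $\fa^+$ does not decrease the left-hand side and does not change the right-hand side. So there is $x\in\fa^+$ with $(\Re\lambda-\rho-\eta)(x)>0$, and \eqref{eq:lowerF} shows that $e^{-\eta}F_\lambda$ is unbounded on $\fa^+$.
\end{proof}

\section{Application to a two-parameter family}\label{section:applications}

\subsection{The deformed functions and their symmetry}
Let $m$ be a nonnegative multiplicity function, $\ell\in\R$ and $\well\ge0$. Following \cite{NP}, set
\begin{gather*}
m(\ell,\well)=(\ms+2\ell,\ \mm+2\well,\ \ml-2\ell),\qquad \ell_{\min}=-\frac{\ms}2,\qquad\ell_{\max}=\frac{\ms}2+\ml,\\
u(x)=\prod_j\cosh\frac{x_j}2,\qquad v(x)=\prod_{i<j}\cosh\frac{x_j-x_i}2\cosh\frac{x_j+x_i}2,\\
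F_{\ell,\well,\lambda}(m)=u^{-\ell}v^{-\well}F_\lambda(m(\ell,\well)).
\end{gather*}
The parameters of $m(\ell,\well)$ are
\begin{equation}\label{eq:abk}
a=\ell_{\max}-\ell,\qquad b=\ell-\ell_{\min},\qquad k=\frac{\mm}2+\well.
\end{equation}

To cover the whole range of $\ell$ in \cite[Theorem 3.7]{NP}, we need the analogue of Euler's transformation found there. We include a proof. It uses \cite[Theorem 1.3.12, Remark 1.3.14]{HS94}: for any multiplicity function $n$, the $D_p(n)$ with $p\in S^W$ are exactly the $W$-invariant differential operators with coefficients in $\mathcal R$ that commute with $L(n)$.

\begin{Lemma}\label{lemma:Euler}
If $\ell+\ell'=\ml-1$, then $F_{\ell,\well,\lambda}(m)=F_{\ell',\well,\lambda}(m)$.
\end{Lemma}

\begin{proof}
Put $n=m(\ell,\well)$ and $n'=m(\ell',\well)$. If $n$ has parameters $(a,b,k)$, then $n'$ has parameters $(b+1,a-1,k)$, and $\delta:=\ell-\ell'=1-a+b$. We must show that $F_\lambda(n)=u^\delta F_\lambda(n')$. With $t_j=\tanh(x_j/2)$,
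$$
L(n)=\Delta+\sum_j\Big(\frac{a+b}{2t_j}+\frac{a-b}2\,t_j\Big)\partial_j+k\sum_{i<j}\sum_\pm\frac{1\pm t_it_j}{t_j\pm t_i}\,(\partial_j\pm\partial_i).
$$
Since $\partial_j\log u=t_j/2$, we obtain
$$
u^{-\delta}L(n)\,u^\delta=L(n)+\delta\sum_jt_j\partial_j+\frac{\delta(\delta-1+a-b)}4\sum_jt_j^2+\text{const}=L(n')+\text{const}.
$$
Moreover $t_j=2\coth x_j-\coth(x_j/2)\in\mathcal R$. By the quoted theorem, for each $p\in S^W$ there is $p'\in S^W$ with $u^{-\delta}D_p(n)\,u^\delta=D_{p'}(n')$.

Let $x$ tend to infinity along a ray in $-\fa^+$. By \eqref{eq:T}, the two sides tend coefficientwise to $p(\partial-\rho(n)-\frac\delta2\omega_1)$ and $p'(\partial-\rho(n'))$. As $\rho(n')=\rho(n)+\frac\delta2\omega_1$ by \eqref{eq:rho}, we get $p'=p$. The lemma now follows from the uniqueness of $F_\lambda(n)$.
\end{proof}

\subsection{Boundedness of the deformed functions}

\begin{Thm}\label{thm:deformed}
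Let $m$ be nonnegative with $\ml\ge1$. Let $\well\ge0$ and $\ell_{\min}-1\le\ell\le\ell_{\max}$. Then $F_{\ell,\well,\lambda}(m)$ is bounded if and only if $\lambda\in C\big(\rho(m(0,2\well))\big)+i\fa^*$.
\end{Thm}

\begin{proof}
The interval for $\ell$ is symmetric about $(\ml-1)/2$. By Lemma \ref{lemma:Euler} we may assume that $\ell\ge(\ml-1)/2\ge0$. Then $m(\ell,\well)\in\Mbar$ by \eqref{eq:abk}, and
$$
\eta=\sum_j\Big(\frac\ell2+(j-1)\well\Big)e_j
$$
is dominant. On $\overline{\fa^+}$, the quotient $u^\ell v^{\well}/e^\eta$ lies between two positive constants. By \eqref{eq:rho}, $\rho(m(\ell,\well))+\eta=\rho(m(0,2\well))$. The statement is thus Theorem \ref{thm:main} for $m(\ell,\well)$ and $\eta$.
\end{proof}

\begin{Rem}
In \cite[Theorem 3.7]{NP} the interval for $\ell$ is open and $\mm+2\well>0$. The endpoints occur in geometry. For the small $K$-types of $\mathfrak{so}(p,q)$, $p>q\ge3$, given by a half-spin representation of $\operatorname{Spin}(p)$ with $p$ even and $q$ odd, one has $m=(0,0,p-q)$, $\well=1/2$ and $\ell=p-q=\ell_{\max}$; see \cite{OS} and \cite[Section 4.2]{NP}. Theorem \ref{thm:deformed} determines the bounded spherical functions in this case as well.
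\end{Rem}

\appendix

\section{The commutation relations}\label{appendix}

We verify \eqref{eq:comm}. Suppose first that $i<r$. The reflection $s_i$ changes the sign of the positive roots proportional to $\gamma_i$ and permutes the others. The sum of $m_\alpha\alpha$ over the former is $\kappa_i\gamma_i$, so $\rho-s_i\rho=\kappa_i\gamma_i$. Since $(1-e^{-2\alpha})^{-1}+(1-e^{2\alpha})^{-1}=1$, formula \eqref{eq:T} gives
$$
T_\xi-s_iT_{s_i\xi}s_i=-\kappa_i\gamma_i(\xi)+\kappa_i\gamma_i(\xi)(1-s_i)=-\kappa_i\gamma_i(\xi)\,s_i .
$$
Applying this to $s_iG_\mu$ yields \eqref{eq:comm}.

For $i=r$, put
$$
A_\gamma=\frac1{1-e^{-\gamma}}(1-r_\gamma)-\frac12,\qquad B_j=\frac1{e^{x_j}-e^{-x_j}}(1-r_{e_j}).
$$
Then \eqref{eq:T} becomes
$$
T_\xi=\partial_\xi+\sum_j\xi_j\,(aA_{2e_j}+bB_j)+k\sum_{i<j}\sum_\pm(\xi_j\pm\xi_i)\,A_{e_j\pm e_i}.
$$
The terms that do not involve the last coordinate commute with the involution $s_r$. For $\gamma=2e_r$ or $\gamma=e_r\pm e_i$, let $\gamma'=2e_r$ or $\gamma'=e_r\mp e_i$ respectively. Then $s_re^{-\gamma}s_r=e^{\gamma'}$ and $s_rr_\gamma s_r=e^{\gamma'}r_{\gamma'}$. Consequently
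\begin{align*}
s_rA_\gamma s_r&=\frac1{1-e^{\gamma'}}\big(1-e^{\gamma'}r_{\gamma'}\big)-\frac12=-A_{\gamma'},\\
s_rB_rs_r&=\frac1{e^{x_r}-e^{-x_r}}\big(e^{2x_r}r_{e_r}-1\big)=s_r-B_r .
\end{align*}
Together with $s_r\partial_rs_r=1-\partial_r$, these identities give
$$
s_rT_{e_j}s_r=T_{e_j}\quad(j<r),\qquad s_rT_{e_r}s_r=1-T_{e_r}+b\,s_r .
$$
Applying them to $G_\mu$ and then acting with $s_r$ yields \eqref{eq:comm} for $i=r$.

\end{document}
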